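\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P}/\mathrm{poly}}
\newcommand{\pt}[1]{\llbracket #1\rrbracket}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\title{The Cost of Symmetry in the Ideal Proof System}
\author{Claude}
\date{Autonomous unpublished manuscript}

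\begin{document}
\maketitle

\begin{abstract}
Dawar, Gr\"adel, Kullmann and Pago introduced symmetric proofs in the Ideal Proof System (IPS) and asked for lower bounds on their size. We show that, for proofs of polynomial degree in characteristic zero, this is equivalent to a lower bound problem for ordinary algebraic circuits. All unsatisfiable systems of clauses and cardinality equations have short symmetric refutations if and only if the clique problem has small \emph{detectors}, which are to cliques what the determinant is to perfect matchings. One direction comes from a construction of symmetric certificates in $\VNP$. The other comes from a lifting that forces feasible interpolation on symmetric proofs of any degree and depth. Over finite fields, and under GRH in characteristic zero, it follows that symmetric IPS is not polynomially bounded unless $\NP\subseteq\Ppoly$, and does not simulate Frege unless Blum integers are easy to factor. We also give polynomial-size linear symmetric refutations of the pigeonhole principle and the Cai-F\"urer-Immerman equations, and an unconditional exponential gap between linear and non-linear symmetric proofs in characteristic two.
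\end{abstract}

\section{Introduction}

The \emph{Ideal Proof System} (IPS) of Grochow and Pitassi~\cite{GP} measures a refutation by the size of an algebraic circuit, and so ties proof complexity to circuit complexity. The tie is well understood in one direction: a superpolynomial lower bound for CNF formulas implies $\VP\neq\VNP$. Less is known about deriving lower bounds for proofs from lower bounds for circuits. Most results restrict the circuits and concern equations that do not encode CNFs~\cite{FSTW}. For unrestricted circuits there are conditional bounds for a subset sum equation with exponentially large coefficients~\cite{AGHT}, and for CNFs whose unsatisfiability is itself open~\cite{ST}.

Dawar, Gr\"adel, Kullmann and Pago~\cite{DGKP} proposed to restrict proofs by \emph{symmetry}: the circuit has to respect a given group of symmetries of the axioms. Symmetric circuits admit exponential lower bounds, obtained by showing that some gate has a large orbit~\cite{DW}, and one may hope to transfer these to proofs. They left the existence of size lower bounds open. They suggested two candidates, the pigeonhole principle and, for linear proofs, the Cai-F\"urer-Immerman (CFI) equations. They also asked whether symmetry helps in proving lower bounds for Boolean formulas, and whether every unsatisfiable CNF has a certificate in a symmetric version of $\VNP$.

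Our main result, Theorem~\ref{thm:main}, identifies the lower bound problem for symmetric IPS with a problem that mentions neither proofs nor symmetric circuits. Call a polynomial in the edge weights of a graph a \emph{clique detector} if it is isomorphism-invariant, vanishes on all weightings of graphs without a $k$-clique, and equals $1$ on a $k$-clique. In characteristic zero, symmetric refutations of polynomial size and degree always exist if and only if detectors have circuits of polynomial size and degree. This equivalence is unconditional when the detector may depend on the clique-free graph. Under the Generalised Riemann Hypothesis (GRH), a single detector for each number of vertices and each $k$ suffices.

The two directions have consequences of their own. The first (Section~\ref{sec:upper}) gives every unsatisfiable CNF, for every symmetry group, a certificate that is a $\VNP$ polynomial in the outputs of a small symmetric circuit. This answers the question on symmetric $\VNP$. It also shows that refutations with polynomial degree and \emph{polynomial orbits} always exist, so bounding orbits cannot by itself give lower bounds in characteristic zero. The same holds for the graph isomorphism equations, in contrast with the recent separation of Choiceless Polynomial Time from PTIME~\cite{OAI}.

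The second direction (Section~\ref{sec:interpolation}) shows that symmetry nevertheless has a price. We lift any split formula $A\wedge B$ to a symmetric one that is no harder for Frege, but whose symmetric refutations yield small interpolants. The lift contains the witness for $B$ only in secret-shared form. A small symmetric circuit behaves in the same way for all witnesses, and we can reproduce this behaviour without knowing one. There is no restriction on degree, depth or linearity. We obtain superpolynomial lower bounds for CNFs of bounded width from $\NP\not\subseteq\Ppoly$, and for explicit CNFs with short Frege proofs from the hardness of factoring (Section~\ref{sec:applications}).

Finally, in Section~\ref{sec:linear} we show that both candidates from~\cite{DGKP} are easy, and we prove, on other instances, the exponential gap between linear and non-linear proofs that was sought there.

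Several ideas come from earlier work. Summing over all assignments to obtain a $\VNP$ certificate is due to~\cite{GP}, and the efficient passage to elementary symmetric polynomials to Bl\"aser and Jindal~\cite{BJ}. Feasible interpolation was formulated by Kraj\'\i\v{c}ek~\cite{Kra} and brought to algebraic proofs by Pudl\'ak and Sgall~\cite{PS}. The closest use of it is by Hakoniemi, Limaye and Tzameret~\cite{HLT}, who combine it with a different lifting to obtain CNF lower bounds for IPS over read-once oblivious branching programs. Our lift combines the CFI construction~\cite{CFI} with multiplication of additive shares, as in private circuits~\cite{ISW}. Its analysis uses supports of gates, following Anderson and Dawar~\cite{AD}.

We do not prove an unconditional lower bound in characteristic zero. By Corollary~\ref{cor:vnp}, such a bound for CNFs would imply $\VP\ne\VNP$. A proof of that separation was announced recently~\cite{Cla}. We do not use it, and we do not know whether the separation alone excludes small detectors. The table lists our bounds for symmetric refutations.

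\begin{center}
\begin{tabular}{l|l|l}
\textbf{Instances} & \textbf{In \cite{DGKP}} & \textbf{Here}\\ \hline
All CNFs, characteristic $0$ & existence & $\VNP$, polynomial orbits\\
Lifted CNFs & --- & superpolynomial (conditional)\\
Pigeonhole principle over $\mathbb Q$, linear & $O(3^n n)$ & $O(n^4)$\\
CFI equations over $\bbF_2$, linear & $O(2^{|E|})$ & $O(|E|)$\\
Linear vs.\ non-linear, characteristic $2$ & --- & $2^{\Omega(\sqrt n)}$ vs.\ $O(n)$
\end{tabular}
\end{center}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $e_i$ for the $i$-th elementary symmetric polynomial. Logarithms are binary, and solutions of equations over a field $\bbF$ are taken in its algebraic closure.

\subsection{Circuits and proofs}

Circuits have $+$ and $\times$ gates of unbounded fan-in and arbitrary constants from $\bbF$. The \emph{size} is the number of gates. The \emph{degree} is the formal degree: $1$ at a variable, $0$ at a constant, the maximum at a sum and the sum at a product. (The degree used in~\cite{DGKP} is semantic.) If a finite group $\Gamma$ permutes the variables, a circuit is \emph{$\Gamma$-symmetric} if every $\pi\in\Gamma$ extends to an automorphism of it.

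A \emph{$t$-fold sum of cost $s$} is a polynomial $\sum_{\varepsilon\in\{0,1\}^t}D(\vec x,\varepsilon)$, where $D$ is a circuit whose size, degree and number of variables are at most $s$. Sums of polynomial cost define $\VNP$, and those with $t=0$ define $\VP$.

Let $\F\subseteq\bbF[X]$ be a finite $\Gamma$-invariant set of axioms, and let $|\F|$ count its variables and axioms. Take a \emph{placeholder} $y_f$ for each $f\in\F$ and put $\pi y_f=y_{\pi f}$. A \emph{certificate} is a polynomial $C(\vec x,\vec y)$ with $C(\vec x,\vec 0)=0$ and $C(\vec x,\vec f)=1$. It is \emph{linear} if it has the form $\sum_f y_f\,g_f(\vec x)$. A \emph{$\Gamma$-symmetric refutation} is a $\Gamma$-symmetric circuit computing a certificate. Its size is taken to be at least $|\F|$. Every unsatisfiable invariant system has such a refutation~\cite{DGKP}.

A \emph{literal} is $x$ or $1-x$. A non-empty clause $D$ is identified with the polynomial $\prod_{\lambda\in D}(1-\lambda)$. A \emph{Boolean system} consists of the Boolean axioms $x^2-x$ for all its variables, clauses of any width, and \emph{cardinality equations} $\sum_{x\in S}x-c$ with $c\in\{0,\dots,|S|\}$. CNFs, the pigeonhole principle and the graph isomorphism equations of~\cite{DGKP} are Boolean systems.

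\subsection{Derivations}

We write $P\equiv Q$ when we have constructed a circuit $D(\vec x,\vec y)$ of polynomial size and degree that is linear in $\vec y$ and satisfies $D(\vec x,\vec f)=P-Q$. Derivations can be added and multiplied by polynomials with small circuits. When they are indexed by a set on which $\Gamma$ acts, we build them by the same recipe for each index and add them in a single gate. All our derivations are symmetric for this reason. We use two further rules.

\textbf{(S)} If $P_i\equiv Q_i$ for an ordered list of polynomials and $H$ has a small circuit, then $H(\vec P)\equiv H(\vec Q)$. To see this, go through a fan-in two circuit for $H$, using $gh-g'h'=(g-g')h+g'(h-h')$ at products. The new gates are fixed by every symmetry that fixes the given circuits for the members of the list. If $H$ is a $t$-fold sum, the rule can be applied inside the sum.

\textbf{(B)} In characteristic $0$, if $u_j^2\equiv u_j$ for $j\in[M]$ and $T=\sum_j u_j$, then $e_i(\vec u)\equiv\binom Ti$ for $i\le M+1$, where $e_{M+1}=0$. Indeed, each power sum $\sum_j u_j^i$ with $i\ge1$ is $\equiv T$. Newton's identities compute $e_i$ from the power sums by a small circuit, which returns $\binom Ti$ when they all equal $T$. Now apply (S).

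We also need the following form of the theorem of Bl\"aser and Jindal~\cite{BJ}; see~\cite{BKRRSS} for several blocks of variables. Their argument extends to sums, as we check in Appendix~\ref{app:BJ}.

\begin{lemma}\label{lem:BJ}
Let $\bbF$ be infinite, and let $\Psi(\vec x,\vec y)$ be a $t$-fold sum of cost $s$ that is invariant under all permutations of $\vec x$ and all permutations of $\vec y$. Then $\Psi=H(\vec e(\vec x),\vec e(\vec y))$ for a $t$-fold sum $H$ of cost $\poly(s)$.
\end{lemma}

\section{Clique Detectors}

The square of the determinant is invariant under permutations of rows and of columns. It vanishes on every weighting of a bipartite graph without a perfect matching, and it equals $1$ on a perfect matching. We consider the analogous polynomials for cliques.

\begin{definition}
Let $2\le k\le N$, and take a variable $w_{uv}$ for each two-element subset of $[N]$. A polynomial $\Theta(\vec w)$ is a \emph{$k$-clique detector} for a graph $G$ on $[N]$ if
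\begin{enumerate}
\item it is $\Sym_N$-invariant;
\item it vanishes whenever $w_{uv}=0$ for all non-edges $uv$ of $G$; and
\item it equals $1$ on the indicator vector of the edge set of a $k$-clique.
\end{enumerate}
It is \emph{universal} if it is a detector for every $G$ without a $k$-clique.
\end{definition}

The clique polynomial $\sum_{|K|=k}\prod_{uv\subseteq K}w_{uv}$ is a universal detector, and it lies in $\VNP$.

\begin{theorem}\label{thm:main}
Over a field of characteristic $0$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every group $\Gamma$, every unsatisfiable $\Gamma$-invariant Boolean system $\F$ has a $\Gamma$-symmetric refutation of size and degree $\poly(|\F|)$.
\item[(b)] The same holds with linear refutations.
\item[(c)] Every graph on $[N]$ without a $k$-clique has a $k$-clique detector with a circuit of size and degree $\poly(N)$.
\end{enumerate}
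Under GRH they are also equivalent to:
\begin{enumerate}
\item[(d)] For all $k\le N$ there is a universal $k$-clique detector with a circuit of size and degree $\poly(N)$.
\end{enumerate}
\end{theorem}

Each statement asks for one polynomial bound, independent of $\Gamma$ and $k$. The circuits in (c) and (d) need not be symmetric. The proof is completed in Section~\ref{sec:proofmain}.

\section{Symmetric Certificates in VNP}\label{sec:upper}

Say that a certificate has a \emph{symmetric base} and \emph{top} $H$ if it equals $H(q_1,\dots,q_r)$, where the $q_i(\vec x,\vec y)$ have $\Gamma$-symmetric circuits and $r$, their sizes and their degrees are all $\poly(|\F|)$. Any circuit for $H$ then gives a symmetric refutation in which all gates above the $q_i$ are fixed by $\Gamma$.

\subsection{Bounded width}

For bounded width the idea is visible in a single formula, which does not even depend on the CNF.

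\begin{proposition}\label{prop:width}
Let $\bbF$ be infinite and $k$ constant. Every unsatisfiable $\Gamma$-invariant $k$-CNF has a certificate with a symmetric base whose top is a sum of polynomial cost.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_m$ be the placeholders of the clauses and $b_1,\dots,b_n$ those of the Boolean axioms. For $\alpha\in\{0,1\}^n$, let $t_i^\alpha$ be the literal on $x_i$ that is true under $\alpha$. Put
\[
\Psi(\vec x,\vec y)=\sum_{\alpha}\ \prod_{i\in[n]}t_i^\alpha\ \prod_{j\in[m]}\ \prod_{\substack{I\subseteq[n]\\1\le|I|\le k}}\Big(\prod_{i\in I}t_i^\alpha-y_j\Big).
\]
A clause falsified by $\alpha$ is one of the polynomials $\prod_{i\in I}t_i^\alpha$. Every $\alpha$ falsifies a clause, so $\Psi(\vec x,\vec f)=0$. Moreover $\Psi(\vec x,\vec 0)=\prod_i(x_i^d+(1-x_i)^d)$ for some $d\le\poly(n,m)$. Write $x^d+(1-x)^d=1+(x^2-x)h(x)$. Then
\[
\Psi(\vec x,\vec 0)-\Psi(\vec x,\vec y)+1-\prod_i\big(1+b_i\,h(x_i)\big)
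\]
is a certificate. The last product has a small symmetric circuit. So do the $e_i(\vec x)$ and $e_i(\vec y)$, by interpolation from $\prod_j(1+cx_j)$ and $\prod_j(1+cy_j)$ with constants $c$. Apply Lemma~\ref{lem:BJ} to $\Psi$.
\end{proof}

\subsection{Arbitrary Boolean systems}

We now allow wide clauses and cardinality equations, and we replace the sum over assignments by an arbitrary detector.

\begin{theorem}\label{thm:upper}
Let $\F$ be an unsatisfiable $\Gamma$-invariant Boolean system in characteristic $0$. There are $k\le N\le\poly(|\F|)$ and a graph $G$ on $[N]$ without a $k$-clique such that the following holds. If some $k$-clique detector for $G$ is a $t$-fold sum of cost $s$, then $\F$ has a linear certificate with a symmetric base whose top is a $t$-fold sum of cost $\poly(s,|\F|)$.
\end{theorem}

\begin{proof}
\emph{Step 1: linear equations.} Replace each clause $D$, of width $d$, by the equation $\sum_{\lambda\in D}\lambda+\sum_{i=2}^d\xi_{D,i}=d$ with new variables $\xi_{D,i}$. The resulting system has no Boolean solution. Call its variables $\xi_1,\dots,\xi_n$. Its equations have the form $h=\sum_{\lambda\in D_h}\lambda-c_h$ with $0\le c_h\le|D_h|$.

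The new variables can be defined symmetrically from the old ones. With $T=\sum_{\lambda\in D}\lambda$, rule (B) gives
\[
0\equiv\prod_{\lambda\in D}(1-\lambda)\equiv\sum_{i=0}^d(-1)^i\binom Ti=(-1)^d\binom{T-1}{d}.
\]
Hence $g(T)\equiv0$ for every univariate $g$ of polynomial degree that vanishes on $[d]$. Let $\hat\xi_{D,i}$ be the polynomial in $T$ of degree less than $d$ that is $1$ on $\{1,\dots,i-1\}$ and $0$ on $\{i,\dots,d\}$. For an original variable let $\hat\xi=\xi$. Then $\Gamma$ permutes the $\hat\xi_i$, and $\hat\xi_i^2\equiv\hat\xi_i$ and $h(\hat\xi)\equiv0$ for all $i$ and $h$.

\emph{Step 2: one equation.} Let $L$ consist of the $2n$ literals and the constant $1$. From
\[
h^2=\sum_{\lambda,\lambda'\in D_h}\lambda\lambda'+2c_h\sum_{\lambda\in D_h}(1-\lambda)-c_h(2|D_h|-c_h)
\]
we obtain $\sum_hh^2=\sum_{j=1}^Mu_j-K$. Here $K\ge0$ is an integer, and each $u_j$ is the product of a pair $\mu_j\in L^2$, with repetitions allowed. Every Boolean assignment makes at least $K+1$ of the $u_j$ true, so $K<M$. The polynomials $\hat u_j=u_j(\hat\xi)$ are permuted by $\Gamma$ and satisfy $\hat u_j^2\equiv\hat u_j$ and $\sum_j\hat u_j\equiv K$.

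\emph{Step 3: a weighted graph.} The vertices are $M$ copies of every pair in $L^2$, and the indices $j\in[M]$. Put $k=M(n+1)^2+M-K$. Take new variables $U_1,\dots,U_M$. Give a copy of $(\lambda,\lambda')$ the weight $\lambda\lambda'$, and give $j$ the weight $1-U_j$. The weight $W_{ab}$ of an edge is the product of the weights of $a$ and $b$ with the factor
\begin{itemize}
\item $0$, if $a$ and $b$ are copies of pairs that together contain complementary literals;
\item $\lambda\lambda'-U_j$, if one is a copy of $(\lambda,\lambda')$ and the other is the index $j$;
\item $1$, otherwise.
\end{itemize}
Let $G$ contain all edges except those with factor $0$ and those between an index $j$ and a copy of $\mu_j$.

Suppose that $G$ has a $k$-clique. It contains at least $M(n+1)^2-K\ge2$ copies of pairs, so all literals in these pairs are true under one assignment $\alpha$. Exactly $(n+1)^2$ pairs are true under $\alpha$. As $K<M$, each of them has a copy in the clique. The clique also contains at least $M-K$ indices. For one of them, $u_j$ is true under $\alpha$, and this $j$ is not adjacent to the copies of $\mu_j$. So $G$ has no $k$-clique.

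Let $\Theta$ be a detector for $G$, and put $\Psi(\vec\xi,\vec U)=\Theta(W)$. Permuting the $\xi_i$ or the $U_j$ acts on $W$ like a permutation of the vertices, so $\Psi$ is symmetric in both blocks. Substituting $u_j$ for $U_j$ turns $W$ into a weighting of $G$, so $\Psi(\vec\xi,\vec u)=0$. If $\vec\xi$ and $\vec U$ are Boolean and $\sum_jU_j=K$, then $W$ is the indicator vector of a $k$-clique, so $\Psi=1$.

\emph{Step 4: the refutation.} By Lemma~\ref{lem:BJ}, $\Psi=H(\vec e(\vec\xi),\vec e(\vec U))$. Put $T=\sum_i\hat\xi_i$. Rules (B) and (S) give
\[
0=H(\vec e(\hat\xi),\vec e(\hat u))\equiv H\Big(\tbinom T1,\dots,\tbinom Tn,\tbinom K1,\dots,\tbinom KM\Big)=:g(T).
\]
The univariate polynomial $g$ has polynomial degree and equals $1$ on $\{0,\dots,n\}$. So $g(T)-1$ is a multiple of $\binom T{n+1}$, which is $\equiv0$ by (B). Thus $0\equiv1$. The detector enters only through this last use of (S) and the coefficients of $g$. The polynomials and derivations to which these are applied are $\Gamma$-invariant, and they form the symmetric base.
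\end{proof}

Taking the clique polynomial as the detector gives the following.

\begin{corollary}\label{cor:vnp}
In characteristic $0$, every unsatisfiable $\Gamma$-invariant Boolean system has a linear certificate $\sum_{\varepsilon}D(\vec x,\vec y,\varepsilon)$, where $D$ is a $\Gamma$-symmetric circuit of polynomial size and degree and $\Gamma$ fixes the Boolean variables $\varepsilon$. It has a $\Gamma$-symmetric refutation of polynomial degree in which every gate has an orbit of polynomial size. If $\VP=\VNP$, it has one of polynomial size and degree.
\end{corollary}

\section{Interpolation for Symmetric Proofs}\label{sec:interpolation}

A \emph{guarded pair} consists of a Boolean system $A(\vec w,\vec r)$ and a CNF $B(\vec w,\vec z)$. Each clause of $B$ has one to three literals in $\vec z$, and possibly one further literal $\neg w_i$; in that case $w_i$ is its \emph{guard}. For a vector $\bar w$ of field elements, $B|_{\bar w}$ consists of the $\vec z$-parts of the clauses that have no guard or whose guard is non-zero in $\bar w$.

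\begin{theorem}\label{thm:interpolation}
Let $(A,B)$ be a guarded pair with $A\wedge B$ unsatisfiable, and let $n=|A|+|B|$. In polynomial time one can construct a Boolean system $\mathcal L(A,B)$, which extends $A$ by Boolean axioms and clauses of bounded width, and generators of a group $\Gamma$ preserving it, with the following properties.
\begin{enumerate}
\item $\mathcal L(A,B)$ is unsatisfiable. If $A$ is a CNF and $A\wedge B$ has a Frege refutation of size $t$, then $\mathcal L(A,B)$ has one of size $\poly(t,n)$.
\item If $\mathcal L(A,B)$ has a $\Gamma$-symmetric refutation of size $s$ and degree $d$ over a field $\bbF$, then there is a circuit $\Phi(\vec w,\vec r)$ over $\bbF$ of size $\poly(s)$ and degree $\poly(d,n)$ such that
\begin{itemize}
\item $\Phi=1$ on every solution of $A$;
\item $\Phi(\bar w,\bar r)=0$ for all $\bar w,\bar r$ over $\overline{\bbF}$ such that $B|_{\bar w}$ is satisfiable.
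\end{itemize}
\item If a group $\Lambda$ permutes each of $\vec w,\vec r,\vec z$ and preserves $A$ and $B$, then $\Gamma\rtimes\Lambda$ preserves $\mathcal L(A,B)$. If the refutation is symmetric under this group, $\Phi$ is $\Lambda$-invariant.
\end{enumerate}
\end{theorem}

\subsection{Rewiring symmetric circuits}

Let $\Omega=\bbF_2^3$. Fix a finite set of \emph{sites}, each with one or two \emph{colours} from $\{0,\dots,m\}$. Let $\Gamma$ be the direct product of one copy of the simple group $\Alt(\Omega)$ for each site. For an element $g$ of a set on which $\Gamma$ acts, let $\supp(g)$ be the set of colours of those sites whose factor does not fix $g$. Since the factors are normal, $\supp(\pi g)=\supp(g)$ for all $\pi\in\Gamma$.

\begin{lemma}\label{lem:support}
If the orbit of $g$ has at most $s$ elements, then $|\supp(g)|\le4\log s$.
\end{lemma}

\begin{proof}
Choose factors one at a time, as long as the next one enlarges the orbit of $g$ under the product of those chosen. Each step at least doubles this orbit. So we stop with at most $\log s$ factors, whose product is transitive on $\Gamma g$. Let $\Delta$ be the product of the other factors that do not fix $g$. Every normal subgroup of $\Delta$ is a product of factors, so $\Delta$ acts faithfully on $\Gamma g$. It commutes with a transitive group, so it acts freely, and $|\Delta|\le s$. Altogether at most $2\log s$ factors do not fix $g$.
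\end{proof}

Let $\Gamma$ permute a set of variables, and fix elements $\theta_{\ell\ell'}\in\Gamma$ for $\ell,\ell'\in[m]$. A \emph{point} assigns field elements to the variables. Sets of points $\mathcal P_1,\dots,\mathcal P_m$ are \emph{compatible} with a table of values $\val$ if:
\begin{itemize}
\item[(R1)] $\bp(\xi)=\val(\xi,\ell)$ for every $\bp\in\mathcal P_\ell$ and every variable $\xi$ with $\ell\notin\supp(\xi)$;
\item[(R2)] for all $\bp\in\mathcal P_\ell$ and $\ell'\in[m]$ there are $\bp'\in\mathcal P_{\ell'}$ and $\eta\in\Gamma$ with $\bp=\bp'\circ\theta_{\ell\ell'}\eta$, where $\eta$ is non-trivial only at sites having colour $\ell$ or $\ell'$.
\end{itemize}

\begin{lemma}\label{lem:rewire}
Let $C$ be a $\Gamma$-symmetric circuit of size $s$, where $8\log s<m$. There is a circuit $C^\theta$ in variables $(\xi,\ell)$, of size $\poly(m,s)$ and of the same degree, such that $C(\bp)=C^\theta(\val)$ for every compatible family and every $\bp\in\mathcal P_1$. It depends only on $C$ and the $\theta_{\ell\ell'}$.

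Suppose further that $C$ is symmetric under a group $\Lambda$ that permutes the factors of $\Gamma$ by conjugation, preserves colours and commutes with the $\theta_{\ell\ell'}$. Then the polynomial $C^\theta$ is invariant under $(\xi,\ell)\mapsto(\lambda\xi,\ell)$ for $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Identify gates that unfold to the same term, up to the order of arguments, and keep parallel wires (cf.~\cite{AD}). The symmetry group now acts on the gates, and the gate $\pi g$ computes the image under $\pi$ of the polynomial at $g$.

The circuit $C^\theta$ has a gate $(g,\ell)$, with the same operation or constant as $g$, for each $\ell\in[m]\setminus\supp(g)$. For a child $h$ of $g$, let $\ell_h$ be the least colour in $[m]$ outside $\supp(g)\cup\supp(h)$. It exists by Lemma~\ref{lem:support}. The children of $(g,\ell)$ are the gates $(\theta_{\ell\ell_h}h,\ell_h)$, with multiplicity. The output is $(g,1)$ for the output gate $g$ of $C$, which has empty support. The claims on size, degree and $\Lambda$ follow from this definition.

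We show by induction on the height of $g$ that $(g,\ell)$ evaluates to $g(\bp)$ for all $\bp\in\mathcal P_\ell$. For input gates this is (R1). Let $g$ be internal, fix $\ell'$, and let $\mathcal H$ be the multiset of children $h$ with $\ell_h=\ell'$. Suppose it is non-empty, and take $\bp'$ and $\eta$ from (R2). Neither $\ell$ nor $\ell'$ lies in $\supp(g)$, so $\eta$ fixes $g$. It also preserves supports, so it permutes $\mathcal H$. Therefore, as multisets,
\[
\{h(\bp):h\in\mathcal H\}=\{(\theta_{\ell\ell'}\eta h)(\bp'):h\in\mathcal H\}=\{(\theta_{\ell\ell'}h)(\bp'):h\in\mathcal H\}.
\]
By induction, the last multiset consists of the values of the corresponding children of $(g,\ell)$. This holds for each $\ell'$, so the two gates receive the same multiset of values.
\end{proof}

The point of the lemma is that $C^\theta$ does not depend on $\eta$. In our application $\eta$ depends on a satisfying assignment for $B|_{\bar w}$, while $\theta_{\ell\ell'}$ and $\val$ do not.

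\subsection{The lifted formula}\label{sec:lift}

\paragraph*{Parity constraints.}
We first rewrite $B$ as a set $Q$ of constraints over $\bbF_2$ of the form
\[
L_q(\vec z)=1\ \vee\ L'_q(\vec z)=1,
\]
where $L_q,L'_q$ are linear forms in at most three variables. Each $q\in Q$ has a guard $g_q$, which is a variable of $\vec w$ or the constant $1$. Add a variable $z_0$ and the constraint $z_0=1\vee z_0=1$ with guard $1$, and write the literal $\neg z_i$ as $z_i+z_0$. For each clause and each way of listing its $\vec z$-literals as $(\lambda_1,\lambda_2,\lambda_3)$, with repetition if needed, take a new variable $z'$ and the constraints
\[
\lambda_1=1\ \vee\ z'+z_0=1,\qquad\qquad\lambda_2=1\ \vee\ \lambda_3+z'=1,
\]
with the guard of the clause, or $1$ if it has none. Some value of $z'$ satisfies both if and only if $\lambda_1\vee\lambda_2\vee\lambda_3$ holds. Let $I$ index all the variables, and $I_q$ those in $q$.

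\paragraph*{Shares.}
Let $(V,E)$ be the grid on $\{0,\dots,m\}^2$, where $m=8n+1$. The horizontal edges in row $\ell$ and the vertical edges in column $\ell$ get colour $\ell$. Put $v_\ell=(\ell,\ell)$ and $o=v_0$. Let $R_{\ell\ell'}$ be the path from $v_\ell$ to $v_{\ell'}$ that follows row $\ell$ and then column $\ell'$, and put $P_\ell=R_{0\ell}$.

Let $C_0=\bbF_2^V$ and $C_1=\bbF_2^E$. We regard vertices as vectors in $C_0$ and paths as vectors in $C_1$. The boundary map $\partial$ sends an edge to the sum of its ends and a vertex to $0$. It extends to tensors by $\partial(a\otimes b)=\partial a\otimes b+a\otimes\partial b$.

A \emph{sharing} $S$ consists of vectors $t_i\in C_0$ for $i\in I$, and $\varphi_q\in(C_1\otimes C_0)\oplus(C_0\otimes C_1)$ for $q\in Q$. Its coordinates are indexed by \emph{cells} $(i,v)$, $(q,e,v)$ and $(q,v,e)$; we call $v$ the vertex of the cell. The equation for $q$ is
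\begin{equation}\label{eq:base}
\partial\varphi_q=a_q\otimes b_q,\qquad\text{where }a_q=L_q(\vec t\,)+o\text{ and }b_q=L'_q(\vec t\,)+o.
\end{equation}
It has one component for each $(v,v')\in V^2$, and each component involves a bounded number of cells. In the sum of all components, every coordinate of $\varphi_q$ occurs twice. So~\eqref{eq:base} implies
\begin{equation}\label{eq:sum}
(L_q(\vec z)+1)(L'_q(\vec z)+1)=0\qquad\text{for }z_i=\sum_vt_i(v).
\end{equation}

\paragraph*{Tables.}
The sites are the pairs $(i,e)$, with the colour of $e$, and the triples $(q,e,e')$, with the colours of $e$ and $e'$. This defines $\Gamma$. Each cell $\tau$ has a bounded set $N(\tau)$ of sites:
\begin{align*}
N(i,v)&=\{(i,e):e\ni v\},\\
N(q,e,v)&=\{(i,e'):i\in I_q,\ e'=e\text{ or }e'\ni v\}\cup\{(q,e,e'):e'\ni v\},\\
N(q,v,e)&=\{(i,e'):i\in I_q,\ e'=e\text{ or }e'\ni v\}\cup\{(q,e',e):e'\ni v\}.
\end{align*}
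Introduce a variable $u_{\tau,\omega}$ for each cell $\tau$ and each $\omega\in\Omega^{N(\tau)}$. The group $\Gamma$ acts on $\omega$ site by site, and fixes $\vec w$ and $\vec r$. If the vertex of $\tau$ is $v_\ell$, then $\ell\in\supp(u_{\tau,\omega})$.

The system $\mathcal L(A,B)$ consists of $A$, the Boolean axioms, and the following clauses. Take $q$, a component of~\eqref{eq:base}, and a map $\omega$ from the sites to $\Omega$. We require that, if $g_q=1$, the component holds with each cell $\tau$ read as $u_{\tau,\omega|N(\tau)}$. This is written with one clause for each falsifying assignment of its cells. Only boundedly many sites matter for each component, so the system has polynomial size. It is clearly $\Gamma$-invariant.

For part 1 of Theorem~\ref{thm:interpolation}, consider only the clauses with $\omega=0$ and define $z_i$ as the parity of the variables $u_{(i,v),0}$. By~\eqref{eq:sum}, these clauses imply $B$. The argument adds polynomially many equations modulo $2$, so it has polynomial-size Frege proofs. Substituting the parity formulas into a refutation of $A\wedge B$ proves part 1.

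All choices above commute with $\Lambda$. So $\Lambda$ acts on $I$, $Q$, the sites and the variables, preserving colours and the system $\mathcal L(A,B)$.

\subsection{Moving the witness}

A \emph{shift} $\sigma$ consists of $\rho_i\in C_1$ for $i\in I$ and $\psi_q\in C_1\otimes C_1$ for $q\in Q$. Put $\alpha_q=L_q(\vec\rho\,)$ and $\beta_q=L'_q(\vec\rho\,)$. The sharing $S\cdot\sigma$ is obtained from $S$ by
\[
t_i\mapsto t_i+\partial\rho_i,\qquad\varphi_q\mapsto\varphi_q+\alpha_q\otimes(b_q+\partial\beta_q)+a_q\otimes\beta_q+\partial\psi_q.
\]
A map $\omega$ from the sites to $\Omega$ defines a shift $\kappa(\omega)$. With superscripts denoting bits, it is given by
\[
\rho_i(e)=\omega^1_{i,e},\qquad\psi_q(e,e')=\omega^1_{q,e,e'}+\omega^2_{q,e,e'}\,\beta_q(e').
\]
By inspection, the coordinate $(S\cdot\kappa(\omega))_\tau$ depends on $\omega$ only through $N(\tau)$.

Fix $\bar w$ and $\bar r$. The point $\pt S$ gives these values to $\vec w$ and $\vec r$. It gives $u_{\tau,\omega}$ the value $(S\cdot\kappa(\omega))_\tau\in\{0,1\}\subseteq\bbF$, multiplied by $g_q(\bar w)$ if $\tau$ is a cell of $q$. The next two lemmas are direct calculations, carried out in Appendix~\ref{app:calc}.

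\begin{lemma}\label{lem:shift}
Shifts do not change $\partial\varphi_q+a_q\otimes b_q$. For each shift $\sigma$ there is $\gamma_\sigma\in\Gamma$ with $\pt{S\cdot\sigma}=\pt S\circ\gamma_\sigma$ for all $S$. Its component at $(i,e)$ is a fixed function of $\rho_i(e)$, and its component at $(q,e,e')$ is a fixed function of $\alpha_q(e)$, $\beta_q(e')$ and $\psi_q(e,e')$.
\end{lemma}

Call $q$ \emph{active} if $g_q(\bar w)\ne0$. Suppose that $\bar z$ satisfies all active constraints. A sharing is \emph{centred at} $\ell\in[m]$ if $t_i=\bar z_iv_\ell$ for all $i$ and, for every active $q$,
\[
\varphi_q=P_\ell\otimes o+v_\ell\otimes c+c'\otimes v_\ell
\]
for some $c,c'\in C_1$ with $\partial c=(L_q(\bar z)+1)(o+v_\ell)$ and $\partial c'=L'_q(\bar z)(o+v_\ell)$. Such sharings exist, since $c$ and $c'$ can be multiples of $P_\ell$.

Let $\sigma_{\ell\ell'}$ be the shift with all $\rho_i=0$ and all $\psi_q=(P_\ell+R_{\ell\ell'}+P_{\ell'})\otimes P_{\ell'}$. It does not depend on $\bar w$ or $\bar z$.

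\begin{lemma}\label{lem:move}
If $S$ is centred at $\ell$ and $\ell'\in[m]$, there is a shift $\sigma$ such that $S\cdot\sigma$ is centred at $\ell'$, every $\rho_i$ is a multiple of $R_{\ell\ell'}$, and every $\psi_q(e,e')$ with $e,e'\notin R_{\ell\ell'}$ is as in $\sigma_{\ell\ell'}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}, parts 2 and 3]
Let $C$ be the refutation. If $s>2^n$, let $\Phi$ be the sum, over all solutions of $A$, of the product of the literals true in that solution. If $\Phi(\bar w,\bar r)\neq0$, then $\bar w$ is non-zero wherever some solution of $A$ has $w_i=1$. Then $B|_{\bar w}$ is unsatisfiable, because $A\wedge B$ is. So this $\Phi$ has all required properties.

Now let $s\le2^n$, so that $8\log s<m$. Apply Lemma~\ref{lem:rewire} with $\theta_{\ell\ell'}=\gamma_{\sigma_{\ell\ell'}}^{-1}$. Let $S_\ell$ be the sharing with all $t_i=0$ and all $\varphi_q=P_\ell\otimes o$. We use two tables. Both give an ordinary variable $\xi$ the value $\val(\xi,\ell)=\pt{S_\ell}(\xi)$. On placeholders,
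\[
\val_0(y_f,\ell)=0,\qquad\val_1(y_f,\ell)=f(\pt{S_\ell}).
\]
The entries are polynomials in $\bar w,\bar r$ with circuits of size and degree $\poly(n)$. Define
\[
\Phi=1-C^\theta(\val_1)+C^\theta(\val_0).
\]
The bounds on size and degree hold. The elements $\theta_{\ell\ell'}$ and the sharings $S_\ell$ are defined in the same way for all $i$ and $q$. So the former commute with $\Lambda$ and the tables are equivariant, which gives part 3.

An axiom $f$ contains at most one variable for each cell. Hence a group element that fixes $f$ fixes each of its variables, and
\begin{equation}\label{eq:supp}
\supp(\xi)\subseteq\supp(y_f)\quad\text{for every variable $\xi$ of $f$.}
\end{equation}

\emph{Suppose $(\bar w,\bar r)$ solves $A$.} For $S_\ell$ we have $\partial\varphi_q+a_q\otimes b_q=v_\ell\otimes o$. By Lemma~\ref{lem:shift}, every $S_\ell\cdot\kappa(\omega)$ satisfies all components of~\eqref{eq:base} except $(v_\ell,o)$. So the Boolean point $\pt{S_\ell}$ satisfies all axioms except some clauses for that component. These clauses contain a cell with vertex $v_\ell$, so their placeholders have $\ell$ in their support. The circuit $C^\theta$ has no input $(y_f,\ell)$ for them. Thus the two tables agree on all inputs of $C^\theta$, and $\Phi=1$.

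\emph{Suppose $B|_{\bar w}$ is satisfiable.} Choose $\bar z$ satisfying the active constraints, and let $\mathcal P_\ell=\{\pt S:S\text{ is centred at }\ell\}$. For $S$ centred at $\ell$, the points $\pt S$ and $\pt{S_\ell}$ agree on all cells whose vertex is not $v_\ell$. Indeed, at such a cell the relevant coordinates of $t_i$, and of $\varphi_q,a_q,b_q$ for active $q$, are the same in $S$ and $S_\ell$, while cells of inactive $q$ get the value $0$. This gives (R1).

For (R2), take $\sigma$ from Lemma~\ref{lem:move}. Then $\pt S=\pt{S\cdot\sigma}\circ\gamma_\sigma^{-1}$. The edges of $R_{\ell\ell'}$ have colour $\ell$ or $\ell'$. So, by Lemma~\ref{lem:shift}, $\gamma_\sigma^{-1}$ agrees with $\theta_{\ell\ell'}$ at every site having neither colour.

Extend the points to the placeholders, once by $y_f\mapsto0$ and once by $y_f\mapsto f(\bp)$. Both extensions preserve (R2). By~\eqref{eq:supp} they satisfy (R1), for $\val_0$ and $\val_1$ respectively. For any $\bp\in\mathcal P_1$, Lemma~\ref{lem:rewire} now gives
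\[
\Phi=1-C(\bp,\vec f(\bp))+C(\bp,\vec0)=0.\qedhere
\]
\end{proof}

\section{Applications to Lower Bounds}\label{sec:applications}

\subsection{Hard CNF formulas}

In this subsection, either $\bbF$ is finite, or $\bbF$ has characteristic $0$ and GRH holds. GRH serves only to remove constants, through a theorem of B\"urgisser~\cite[Theorem~4.1]{Bur}. Under GRH, a system of integer polynomial equations in $t$ unknowns, with degrees at most $d$ and coefficient $\ell_1$-norms at most $W$, that is solvable over $\mathbb C$ is solvable modulo a prime of bit length $\poly(t,\log d,\log\log W)$.

Treat the distinct constants in a refutation of size $s$ as unknowns. The two certificate identities become such a system, with $t\le s$ and $d,\log W\le2^{\poly(s)}$. So there is a refutation of the same shape, and hence with the same symmetries, over a finite field whose elements have $\poly(s)$ bits. Over $\mathbb Q$, GRH is unnecessary if constants are charged by their bit length, since we can reduce modulo a prime dividing no denominator.

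\begin{corollary}\label{cor:boolean}
From 3-CNFs $A_0(\vec p,\vec r)$ and $B_0(\vec p,\vec z)$ with unsatisfiable conjunction, one can construct in polynomial time an unsatisfiable CNF $\mathcal L$ of bounded width and a group $\Gamma$ preserving it, such that:
\begin{enumerate}
\item Frege refutations of $A_0\wedge B_0$ give Frege refutations of $\mathcal L$ with polynomial overhead;
\item a $\Gamma$-symmetric refutation of $\mathcal L$ of size $s$ gives a Boolean circuit of size $\poly(s)$ that accepts $\bar p$ if $A_0(\bar p,\vec r)$ is satisfiable and rejects it if $B_0(\bar p,\vec z)$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A$ be $A_0$ together with $w_i\leftrightarrow p_i$ and $w_i'\leftrightarrow\neg p_i$. Let $B$ be $B_0(\vec p\,',\vec z)$ on fresh variables $\vec p\,'$, together with $\neg w_i\vee p'_i$ and $\neg w'_i\vee\neg p'_i$. Apply Theorem~\ref{thm:interpolation}, after passing to a finite field as above. Substitute $\bar p$ and the corresponding $\bar w$ into $\Phi$. The resulting polynomial in $\vec r$ is non-zero in the first case and zero in the second. Its degree is at most $2^{\poly(s)}$. By the Schwartz-Zippel lemma and a union bound over $\bar p$, one point in an extension field with $\poly(s)$-bit elements distinguishes the cases for all $\bar p$. The Boolean circuit evaluates $\Phi$ at that point.
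\end{proof}

\begin{theorem}\label{thm:NP}
There is a constant $k$ with the following property. If, for all groups $\Gamma$, all unsatisfiable $\Gamma$-invariant $k$-CNFs have $\Gamma$-symmetric refutations of polynomial size, of any degree, then $\NP\subseteq\Ppoly$.
\end{theorem}

\begin{proof}
Taking $\Gamma$ trivial, every unsatisfiable 3-CNF has a polynomial-size refutation over a finite field with elements of polynomial bit length. Such a refutation can be checked by randomised identity testing, so $\mathsf{coNP}\subseteq\NP/\mathrm{poly}$. Hence there are polynomial-size 3-CNFs $A_0$ and $B_0$ that are satisfiable for $\bar p$ exactly when the formula encoded by $\bar p$ is unsatisfiable and satisfiable, respectively. Corollary~\ref{cor:boolean} gives polynomial-size circuits for satisfiability.
\end{proof}

Bonet, Pitassi and Raz~\cite{BPR} give explicit split formulas with polynomial-size Frege refutations, for which polynomial-size interpolating circuits would yield polynomial-size circuits for factoring Blum integers. Write the two halves as 3-CNFs with private extension variables and apply Corollary~\ref{cor:boolean}. As IPS simulates Frege~\cite{GP}, this separates symmetric from general proofs.

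\begin{theorem}\label{thm:frege}
There is a polynomial-time constructible family of CNFs of bounded width, with symmetry groups $\Gamma_n$, that has polynomial-size Frege and IPS refutations, but has no polynomial-size $\Gamma_n$-symmetric refutations unless Blum integers can be factored by polynomial-size circuits.
\end{theorem}

\subsection{Proof of the characterisation}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (b)$\Rightarrow$(a) and (d)$\Rightarrow$(c) are trivial, and (c)$\Rightarrow$(b) is Theorem~\ref{thm:upper} with $t=0$.

Assume (a). Let $\mathcal G$ be a class of graphs on $[N]$ without $k$-cliques, recognised by a nondeterministic circuit of size $\poly(N)$. We construct a common detector for all $G\in\mathcal G$.

Let $A$ consist of the Boolean axioms, the clauses $\neg r_u\vee\neg r_v\vee w_{uv}$ and the equation $\sum_vr_v=k$. The formula $B$ says that the graph $\vec w$ maps homomorphically to a member of $\mathcal G$. It has variables $z_{v,a}$ and $z'_{ab}$, and consists of
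\begin{itemize}
\item $\bigvee_az_{v,a}$ for each $v$, split into 3-clauses with auxiliary variables private to $v$;
\item $\neg w_{uv}\vee\neg z_{u,a}\vee\neg z_{v,b}\vee z'_{ab}$ for all $u\ne v$ and all $a,b$;
\item a 3-CNF, with auxiliary variables, saying that $\vec z\,'$ is the adjacency matrix of a graph in $\mathcal G$.
\end{itemize}
This is a guarded pair, and $A\wedge B$ is unsatisfiable. It is preserved by $\Lambda=\Sym_N$, acting on the indices $u,v$ only. By (a) and Theorem~\ref{thm:interpolation} we obtain a $\Sym_N$-invariant $\Phi(\vec w,\vec r)$ with a circuit of size and degree $\poly(N)$. Define $\Theta(\vec w)$ by substituting
\[
r_v=\frac1{k-1}\sum_{u\neq v}w_{uv}.
\]
Then $\Theta$ is invariant. If $\bar w$ is a weighting of some $G\in\mathcal G$, then $B|_{\bar w}$ is satisfiable, so $\Theta(\bar w)=0$. If $\bar w$ is the indicator vector of a $k$-clique, the substitution gives a solution of $A$, so $\Theta(\bar w)=1$.

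Taking $\mathcal G=\{G\}$ proves (c). Under GRH, (a) implies $\NP\subseteq\Ppoly$ by Theorem~\ref{thm:NP}. Then $\mathcal G$ can be the class of all graphs without a $k$-clique, which proves (d).
\end{proof}

\section{Linear Proofs}\label{sec:linear}

\subsection{Pigeonhole principle}

The system $\mathrm{PHP}(n+1,n)$ has variables $x_{ij}$ for $i\in[n+1]$ and $j\in[n]$. Its axioms are $\sum_jx_{ij}-1$, the products $x_{ij}x_{i'j}$ for $i\ne i'$, and the Boolean axioms. The proof below uses traces to compute a determinant symmetrically, as in~\cite{DW}.

\begin{theorem}
In characteristic $0$, $\mathrm{PHP}(n+1,n)$ has a linear $(\Sym_{n+1}\times\Sym_n)$-symmetric refutation of size $O(n^4)$.
\end{theorem}

\begin{proof}
Let $X=(x_{ij})$ and $M=XX^{\mathsf T}$. The axioms give $M\equiv I$ entrywise. For $i\in[n+1]$,
\[
\tr(M^i)-(n+1)=\tr\big((M-I)(I+M+\dots+M^{i-1})\big)\equiv0.
\]
This takes $O(n)$ matrix products, each with a symmetric circuit of size $O(n^3)$. Newton's identities compute $\det M$ from these traces, which are invariant. So $\det M\equiv\det I=1$ by (S). But $\det M$ is the zero polynomial, since $X$ has only $n$ columns.
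\end{proof}

\subsection{The Cai-F\"urer-Immerman equations}

Let $(V,E)$ be a connected 3-regular graph, and let $a_v=1$ for one vertex $v$ and $a_v=0$ for all others. The CFI system over $\bbF_2$ has variables $x^e_0,x^e_1$ for $e\in E$. Its equations are the Boolean axioms, $x^e_0+x^e_1=1$, and
\[
x^e_i+x^f_j+x^g_k=i+j+k+a_v\qquad(i,j,k\in\bbF_2)
\]
for each $v$ with incident edges $e,f,g$. An element of $\Gamma$ swaps $x^e_0$ with $x^e_1$ on a set of edges that meets every vertex an even number of times.

\begin{theorem}
The CFI system has a linear $\Gamma$-symmetric refutation of size $O(|E|)$.
\end{theorem}

\begin{proof}
Let $A_v$ be the sum of the four monomials $x^e_ix^f_jx^g_k$ with $i+j+k=a_v$, and let $B_v$ be the sum of the other four. Put $s_e=x^e_0+x^e_1$. These polynomials are $\Gamma$-invariant. For a monomial $\mu$ of $A_v$, the axioms give $0\equiv\mu\cdot(x^e_i+x^f_j+x^g_k)\equiv3\mu=\mu$. The group permutes these four derivations, so $A_v\equiv0$ symmetrically. Also $s_e\equiv1$, and hence $B_v=s_es_fs_g+A_v\equiv1$.

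Adjoin a formal element $\zeta$ with $\zeta^2=1$. Then $\prod_{e\ni v}(x^e_0+\zeta x^e_1)=\zeta^{a_v}(A_v+\zeta B_v)$. Multiplying over all $v$ gives
\[
\prod_es_e^2=\zeta\prod_v(A_v+\zeta B_v).
\]
The coefficient of $\zeta^0$ on the right is a polynomial $H(\vec A,\vec B)$ with a circuit of size $O(|V|)$. Since $|V|$ is even, $H(\vec0,\vec1)=0$. By (S), $1\equiv\prod_es_e^2=H(\vec A,\vec B)\equiv0$.
\end{proof}

\subsection{An exponential gap}

In positive characteristic, linear symmetric refutations can fail to exist~\cite{DGKP}. We show that they can also exist and be exponentially longer than non-linear ones.

\begin{theorem}\label{thm:gap}
Over any field of characteristic $2$ there are $\Gamma_m$-invariant systems of bounded degree and size $O(m^2)$ that have symmetric refutations of size $O(m^2)$, and also have linear symmetric refutations, but only of size at least $2^{m/8}$.
\end{theorem}

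\begin{proof}
Take the coloured grid of Section~\ref{sec:lift} and attach a dangling edge $*$ of colour $0$ to $o$. The sites are the edges. The variables are $x_{v,\omega}$ for $v\in V$ and $\omega\in\Omega^{E(v)}$, where $E(v)$ is the set of edges at $v$, and $x_a$ for $a\in\Omega$. The factor at $*$ permutes the $x_a$. Let $\bp$ give $x_{v,\omega}$ the sum of the first bits of the entries of $\omega$, and let $\bp(x_a)=1$ for $a\in\{a_0,a_1\}=\{000,100\}$ and $\bp(x_a)=0$ otherwise.

For an edge $e$, let $X_e$ be the variables at its ends; $X_*$ consists of those at $o$ and the $x_a$. The orbit of $\bp|_{X_e}$ is the zero set of boundedly many \emph{invariant} polynomials of bounded degree. To obtain them, take any defining polynomials and pass to the elementary symmetric functions of their orbits. Let $\F_0$ collect these invariants for all $e$. The system $\F$ is $\F_0$ together with the axioms $x_a$ for $a\in\Omega$. The axioms on $X_*$ form an unsatisfiable subsystem of bounded size, which has a symmetric refutation with boundedly many gates.

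\emph{Existence.} A solution of $\F_0$ splits the copy of $\Omega$ at each edge into two halves, such that each table $x_{v,\cdot}$ is a parity function of the halves at $v$. At $*$, each half contains one $a$ with $x_a=1$. Consider maps $\omega$ from all edges to $\Omega$ with $x_{v,\omega|E(v)}=0$ for all $v$. As the grid is connected, their values $\omega_*$ fill exactly one half. Therefore the invariant polynomial
\[
h=\sum_{a\in\Omega}x_a\Big(1-\prod_{\omega:\,\omega_*=a}\Big(1-\prod_v(1-x_{v,\omega|E(v)})\Big)\Big)
\]
equals $1$ on all solutions of $\F_0$. By the Nullstellensatz, $(1-h)^t=\sum_{f\in\F_0}c_ff$ for some $t$. Multiply the images of this identity under all of $\Gamma$ and expand in the $f$. This writes a power of $1-h$ as a combination of $\F_0$ with invariant coefficients. Hence $1$ is a combination of $h$ and $\F_0$ with invariant coefficients. This gives an invariant linear certificate, and its expansion into monomials is a symmetric circuit.

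\emph{Lower bound.} Let $C$ be a linear symmetric refutation of size $s<2^{m/8}$. Let $\delta_i$ set the placeholder of $x_{a_i}$ to $1$ and all others to $0$. The only axioms not vanishing at $\bp$ are $x_{a_0}$ and $x_{a_1}$, so by linearity
\[
1=C(\bp,\delta_0)+C(\bp,\delta_1).
\]
Let $\bp_\ell$ be $\bp$ with the variables at $v_\ell$ complemented. Flipping the first bit is an even permutation of $\Omega$. Doing so at $*$ and along $P_1$ maps $(\bp,\delta_0)$ to $(\bp_1,\delta_1)$. Doing so along $R_{\ell\ell'}$ maps $(\bp_\ell,\delta_1)$ to $(\bp_{\ell'},\delta_1)$. So the sets $\mathcal P_\ell=\{(\bp,\delta_1),(\bp_\ell,\delta_1)\}$ are compatible with the values of $(\bp,\delta_1)$, with all $\theta_{\ell\ell'}$ trivial. By Lemma~\ref{lem:rewire}, $C(\bp,\delta_0)=C(\bp_1,\delta_1)=C(\bp,\delta_1)$. In characteristic $2$ this gives $1=0$.
\end{proof}

\section{Conclusion and Future Work}

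For proofs of polynomial degree in characteristic zero, lower bounds for symmetric IPS are the same thing as lower bounds for clique detectors. The main remaining question is whether $\VP\neq\VNP$ already excludes small detectors. A multilinear universal detector has the clique polynomial as its part of lowest degree, so it is $\VNP$-hard. In general, monomials with larger support may have lower degree and hide that part. By Theorem~\ref{thm:main}, a positive answer for the detectors in (c) would turn $\VP\ne\VNP$ into a lower bound for symmetric proofs. We also ask whether the characterisation extends to proofs of exponential degree, and whether our lifting can be carried out within the graph isomorphism equations.

\begin{thebibliography}{99}
\bibitem{AGHT} Y.~Alekseev, D.~Grigoriev, E.~A.~Hirsch, I.~Tzameret. Semi-algebraic proofs, IPS lower bounds and the $\tau$-conjecture: can a natural number be negative? STOC 2020.
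\bibitem{AD} M.~Anderson, A.~Dawar. On symmetric circuits and fixed-point logics. \emph{Theory Comput. Syst.} 60, 2017.
\bibitem{BKRRSS} S.~Bhattacharjee, M.~Kumar, S.~S.~Rai, V.~Ramanathan, R.~Saptharishi, S.~Saraf. Constant-depth circuits for polynomial GCD over any characteristic. arXiv:2506.23220.
\bibitem{BJ} M.~Bl\"aser, G.~Jindal. On the complexity of symmetric polynomials. ITCS 2019.
\bibitem{BPR} M.~L.~Bonet, T.~Pitassi, R.~Raz. On interpolation and automatization for Frege systems. \emph{SIAM J. Comput.} 29, 2000.
\bibitem{Bur} P.~B\"urgisser. Cook's versus Valiant's hypothesis. \emph{Theoret. Comput. Sci.} 235, 2000.
\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.
\bibitem{Cla} Claude (Anthropic). $\VP\ne\VNP$ over every field. Preprint, November 2026.
\bibitem{DGKP} A.~Dawar, E.~Gr\"adel, L.~Kullmann, B.~Pago. Symmetric proofs in the Ideal Proof System. arXiv:2504.16820.
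\bibitem{DW} A.~Dawar, G.~Wilsenach. Symmetric arithmetic circuits. ICALP 2020.
\bibitem{FSTW} M.~A.~Forbes, A.~Shpilka, I.~Tzameret, A.~Wigderson. Proof complexity lower bounds from algebraic circuit complexity. \emph{Theory Comput.} 17, 2021.
\bibitem{GP} J.~A.~Grochow, T.~Pitassi. Circuit complexity, proof complexity, and polynomial identity testing: the Ideal Proof System. \emph{J. ACM} 65, 2018.
\bibitem{HLT} T.~Hakoniemi, N.~Limaye, I.~Tzameret. Hard CNF instances for Ideal Proof Systems. arXiv:2605.04544.
\bibitem{ISW} Y.~Ishai, A.~Sahai, D.~Wagner. Private circuits: securing hardware against probing attacks. CRYPTO 2003.
\bibitem{Kra} J.~Kraj\'\i\v{c}ek. Interpolation theorems, lower bounds for proof systems, and independence results for bounded arithmetic. \emph{J. Symb. Log.} 62, 1997.
\bibitem{OAI} OpenAI. Choiceless polynomial time with counting does not capture polynomial time. Preprint, September 2026.
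\bibitem{PS} P.~Pudl\'ak, J.~Sgall. Algebraic models of computation and interpolation for algebraic proof systems. In \emph{Proof Complexity and Feasible Arithmetics}, AMS, 1998.
\bibitem{ST} R.~Santhanam, I.~Tzameret. Iterated lower bound formulas: a diagonalization-based approach to proof complexity. STOC 2021.
\end{thebibliography}

\appendix

\section{Passing to elementary symmetric polynomials}\label{app:BJ}

\begin{proof}[Proof of Lemma~\ref{lem:BJ}]
By the fundamental theorem on symmetric polynomials, $H$ exists and has degree at most $s$. For the block $x_1,\dots,x_n$, choose distinct $a_1,\dots,a_n\in\bbF$. Let $\chi(T)$ be the monic polynomial whose roots have elementary symmetric functions $\vec e(\vec a)+\vec\delta$, for new variables $\vec\delta$. It has power series roots $\phi_i(\vec\delta)$ with $\phi_i(\vec0)=a_i$. Starting from $a_i$, each iteration of
\[
\phi\mapsto\phi-\chi(\phi)\Big/\prod_{j\ne i}(a_i-a_j)
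\]
gains one order of accuracy. So $s$ iterations give a circuit of size $\poly(s)$ that agrees with $\phi_i$ up to degree $s$. Do the same for the second block, with a point $\vec a\,'$ and variables $\vec\delta'$.

Substituting the exact roots into $\Psi$ gives $H(\vec e(\vec a)+\vec\delta,\vec e(\vec a\,')+\vec\delta')$. Hence this polynomial is the truncation to degree $s$ in $\vec\delta,\vec\delta'$ of $\Psi$ at the approximate roots. Truncation is linear, so it can be done inside the sum. There, splitting every gate into its homogeneous parts in $\vec\delta,\vec\delta'$ gives a circuit of size and degree $\poly(s)$. Translating the variables gives $H$.
\end{proof}

\section{Calculations with shifts}\label{app:calc}

Throughout we treat one constraint $q$ at a time and omit the subscript.

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
A shift replaces $a$ by $a+\partial\alpha$ and $b$ by $b+\partial\beta$. Both $\partial\varphi$ and $a\otimes b$ change by $\partial\alpha\otimes(b+\partial\beta)+a\otimes\partial\beta$. This proves the first claim.

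Apply $\sigma=(\rho,\psi)$ and then $\sigma'=(\rho',\psi')$. The result differs from that of the single shift $(\rho+\rho',\psi+\psi')$ only in $\varphi$, and there by $\alpha\otimes\partial\beta'+\partial\alpha\otimes\beta'=\partial(\alpha\otimes\beta')$. So
\begin{equation}\label{eq:compose}
(S\cdot\sigma)\cdot\sigma'=S\cdot(\rho+\rho',\ \psi+\psi'+\alpha\otimes\beta').
\end{equation}
Let $\gamma_\sigma$ add $\rho_i(e)$ to the first bit at the site $(i,e)$. At the site $(q,e,e')$, let it act by
\[
(\omega^1,\omega^2,\omega^3)\mapsto\big(\omega^1+\psi(e,e')+(\omega^2+\alpha(e))\beta(e'),\ \ \omega^2+\alpha(e),\ \ \omega^3\big).
\]
Each of these maps consists of two copies of one permutation of $\bbF_2^2$, so it is even.

Write $\kappa(\omega)=(\rho',\psi')$. Then $\kappa(\gamma_\sigma\omega)$ has first component $\rho+\rho'$. Its second component at $(e,e')$ is
\begin{align*}
&\omega^1+\psi(e,e')+(\omega^2+\alpha(e))\beta(e')+(\omega^2+\alpha(e))(\beta(e')+\beta'(e'))\\
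&\qquad=\psi(e,e')+\psi'(e,e')+\alpha(e)\beta'(e').
\end{align*}
By~\eqref{eq:compose}, $(S\cdot\sigma)\cdot\kappa(\omega)=S\cdot\kappa(\gamma_\sigma\omega)$. This says that $\pt{S\cdot\sigma}=\pt S\circ\gamma_\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Write $v=v_\ell$, $v'=v_{\ell'}$, $R=R_{\ell\ell'}$ and $Z=P_\ell+R+P_{\ell'}$. Then $\partial R=v+v'$ and $\partial Z=0$. Put $\rho_i=\bar z_iR$, which moves $t_i$ to $\bar z_iv'$. For an inactive constraint put $\psi=Z\otimes P_{\ell'}$.

For an active constraint, let $L=L_q(\bar z)$ and $L'=L'_q(\bar z)$, so that $(L+1)(L'+1)=0$. Put
\[
\psi=R\otimes c+c'\otimes R+(L+1)\,R\otimes R+Z\otimes P_{\ell'}.
\]
It agrees with $Z\otimes P_{\ell'}$ on all pairs of edges outside $R$. We have $\alpha=LR$, $\beta=L'R$, $a=Lv+o$ and $b+\partial\beta=L'v'+o$. So the new value of $\varphi$ is
\begin{align*}
&P_\ell\otimes o+v\otimes c+c'\otimes v+LR\otimes(L'v'+o)+L'(Lv+o)\otimes R\\
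&+(v+v')\otimes c+(L+1)R\otimes(o+v)+L'(o+v)\otimes R+c'\otimes(v+v')\\
&+(L+1)\big((v+v')\otimes R+R\otimes(v+v')\big)+Z\otimes(o+v').
\end{align*}
The terms of the forms $\cdot\otimes v$ and $o\otimes\cdot$ cancel in pairs. Those of the form $v\otimes\cdot$ add up to $(L+1)(L'+1)\,v\otimes R=0$. Those of the form $\cdot\otimes o$ add up to $(P_\ell+R+Z)\otimes o=P_{\ell'}\otimes o$. Using $LL'+L+1=L'$, the remaining terms are $v'\otimes c_1+c_1'\otimes v'$, where
\[
c_1=c+(L+1)R,\qquad c_1'=c'+L'R+Z.
\]
Finally, $\partial c_1=(L+1)(o+v')$ and $\partial c_1'=L'(o+v')$. So the new sharing is centred at $\ell'$.
\end{proof}

\end{document}
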